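\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\addtocounter{section}{-1}
\title[Non-realizable representations]
{Semistable bundles on curves and non-realizable representations:
the exact range and the codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

H. Esnault and E. Viehweg \cite{EV} extended Hilbert's twenty-first
problem to a smooth projective complex curve $X$ of genus $g$ with a set
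$\Sigma$ of $m\geq1$ points. A {\it realization} of
$\rho:\pi_1(X\setminus\Sigma)\to GL(n,\C)$ is a bundle $E$ with a
connection $\nabla:E\to\Omega^1_X(\log\Sigma)\otimes E$ whose monodromy
is $\rho$. We call $\rho$ {\it realizable} if $E$ can be chosen
semistable, of any degree. They proved that irreducible representations
are realizable, which for $g=0$ is the theorem of A.A. Bolibruch and
V.P. Kostov (\cite{AB}, \cite{K}).

Esnault and C. Hertling (\cite{EH}, theorem 0.1) found non-realizable
representations whenever
\begin{equation}\label{EHrange}
(g=0,\ m\geq3,\ n\geq4)\qquad\text{or}\qquad(g\geq1,\ n\geq5).
\end{equation}
There are none of rank 2 (\cite{Dek}; \cite{EH}, section 4). For $g=0$,
there are some of rank 3 exactly when $m\geq4$ \cite{AB}. This leaves the
ranks 3 and 4 in positive genus. Examples of rank 3 on special pairs
$(X,\Sigma)$, coming from families of elliptic curves, are given in
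\cite{EH}, section 5, and I.V. Vyugin and L.A. Dudnikova \cite{VD} give
an example with four punctures. See \cite{Bo} and \cite{GP} for surveys.
We determine the range for every $(X,\Sigma)$.

\begin{thm}\label{main}
The group $\pi_1(X\setminus\Sigma)$ has a non-realizable representation
of rank $n$ if and only if
$$(n-2)(2g-2+m)\geq2.$$
In all other cases, every representation of rank $n$ has a semistable
realization of degree $0$.
\end{thm}

Thus in positive genus the least rank of a counterexample is 3, except on
a once-punctured elliptic curve, where it is 4. We also determine how
many counterexamples there are.

\begin{thm}\label{codim}
Let $2g-2+m\geq2$ and $n\geq3$. The set of non-realizable representations
has codimension exactly
$$c=(n-1)(2g-2+2m)+(n-2)g$$
in $\Hom(\pi_1(X\setminus\Sigma),GL(n,\C))$. That is, it contains a
locally closed complex submanifold of codimension $c$, and it is covered
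by countably many such submanifolds of codimension $\geq c$.
\end{thm}

For $g=0$, Kostov \cite{K} computed the codimension in the space of pairs
(monodromy, poles), and we claim no priority in that case. By theorem
\ref{main} the hypothesis $2g-2+m\geq2$ cannot be dropped. For
$2g-2+m=1$ and $n\geq4$ we prove only that the codimension is at most $c$.

The examples in the range (\ref{EHrange}) are non-realizable for every
complex structure on the punctured surface. For this stronger property
the range cannot be enlarged.

\begin{thm}\label{teich}
Suppose that $(g,m,n)$ does not satisfy (\ref{EHrange}). Then each
representation of rank $n$ is realizable for all complex structures in a
dense open subset of the Teichm\"uller space.
\end{thm}

The obstruction used in our examples is Bolibruch's, in the form given
in \cite{EH}. The positive results combine Gabber's construction, as used
in \cite{EV}, with a lattice attached to the composition factors of
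$\rho$ and with a dimension count for connections on unstable bundles.

\section{Weights and composition factors}

We fix some notation.

\medskip\noindent
(1.A) Put $U=X\setminus\Sigma$, $K=\Omega^1_X$ and
$\kappa=\deg K(\Sigma)=2g-2+m$. The group $\pi=\pi_1(U)$ is free of rank
$r=\kappa+1$. Let $V$ be a local system of rank $n$ on $U$. At
$p\in\Sigma$ we write $z$ for a local coordinate, $V_p$ for a nearby
fibre, $T_p$ for the local monodromy, and $e_p$ for the number of distinct
eigenvalues of $T_p$.

A realization of $V$ induces realizations of its subsystems and
subquotients. The eigenvalues of its residues are its {\it exponents},
and its degree is minus their sum. {\it Unstable} means not semistable.
We use freely that an extension of semistable bundles of equal slope is
semistable.

\medskip\noindent
(1.B) For each $p$ and each eigenvalue $\lambda$ of $T_p$ choose
$\beta_{p,\lambda}$ with $\exp(-2\pi\sqrt{-1}\beta_{p,\lambda})=\lambda$.
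This determines a {\it Deligne extension} $E^0$. Near $p$ it is
$\sO\otimes V_p$ with the connection $d+R\,dz/z$, where $R$ is a
polynomial in $T_p$ with eigenvalues $\beta_{p,\lambda}$.

A {\it weighting} $w$ consists of a decreasing $\Z$-filtration of each
$V_p$ by $T_p$-invariant subspaces. If $\epsilon_1,\dots,\epsilon_n$ is
an adapted basis, with weights $w_j$, the frames $z^{-w_j}\epsilon_j$
define a realization $E^w$ (compare \cite{GS}). In passing from $E^0$ to
$E^w$, the degree of the subbundle belonging to a subsystem $V'$
increases by
$$w(V')=\sum_p\sum_k k\dim\operatorname{gr}^kV'_p.$$
We call $w$ {\it stable} if $w(V')/\rank V'<w(V)/n$ for all subsystems
$0\neq V'\neq V$.

\medskip
The following proposition is essentially known. Part (a) is the analogue
of Plemelj's theorem, and part (b) is a form of Bolibruch's criterion by
stable pairs (see \cite{Bo}, \cite{GP}). We prove it by the method of
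\cite{EV}, section 2.

\begin{prop}\label{crit}
(a) If $e_p=n$, any Deligne extension can be made semistable of degree
$0$ by changing its exponents at $p$.

(b) If $V$ has a stable weighting, for instance if $V$ is irreducible,
then $V$ is realizable in degree $0$.
\end{prop}

\begin{lem}\label{gabber}
Let $E$ be a bundle without subsheaves of positive degree, and let
$\epsilon_1,\dots,\epsilon_n$ be a frame at $p$. There are integers
$a_j\geq0$ with $\sum a_j=-\deg E$ such that the modification of $E$ with
frame $z^{-a_j}\epsilon_j$ is semistable of degree $0$.
\end{lem}

\begin{proof}
Suppose $\deg E<0$. A sum of subsheaves of degree 0 has degree 0. So there
is a largest one, $F$, and it is a proper subbundle. Choose $j$ such that
$\epsilon_j(p)$ is not in the fibre of $F$, and let $E'\supset E$ be
obtained by replacing $\epsilon_j$ with $\epsilon_j/z$. Then $F$ is still
a subbundle of $E'$. If $S\subset E'$ had positive degree, then
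$\deg(S\cap E)\geq0$, so $S\cap E\subset F$ and $S\subset F$, which is
impossible. Now use induction on $-\deg E$.
\end{proof}

\begin{proof}[Proof of proposition \ref{crit}]
For (a), twist by $\sO(-kp)$ with $k\gg0$ and apply the lemma to an
eigenbasis.

For (b), let $w$ be stable and fix $p$. Choose an adapted basis of $V_p$
with $w_1\geq\dots\geq w_n$ in which $T_p$ is upper triangular. Put
$C=n(1+n|\kappa|)$. Let $w'$ have the weights $C'w_j-Cj$ at $p$, and $C'$
times the weights of $w$ elsewhere. The degrees of the invariant
subbundles of $E^0$ take finitely many values. Hence for $C'\gg0$ no
invariant subbundle of $E=E^{w'}$ has slope $>\mu(E)$.

For each proper step $F$ of the Harder--Narasimhan filtration, $\nabla$
therefore induces a nonzero linear map $F\to(E/F)\otimes K(\Sigma)$. So
consecutive slopes differ by at most $\kappa$. After a twist by a multiple
of $p$, the largest slope lies in $(-1,0]$, and $-\deg E\leq C$. Lemma
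\ref{gabber} now raises each weight at $p$ by at most $C$. The weights
remain non-increasing, so the resulting bundle is again a realization.
\end{proof}

\noindent
(1.C) Let $V_1,\dots,V_s$ be the factors of a composition series of $V$,
and $\nu=(n_1,\dots,n_s)$ their ranks. For an eigenvalue $\lambda$ of
$T_p$, let $v(p,\lambda)\in\Z^s$ list its multiplicities in the factors.
Call $\lambda$ {\it private} to $V_\alpha$ if at $p$ it occurs in no other
factor. Let $\Lambda\subset\Z^s$ be generated by all $v(p,\lambda)$ and by
the unit vectors $\delta_\alpha$ of the factors which have a private
eigenvalue at some point. The $v(p,\lambda)$ span $\Lambda\otimes\C$, and
$\nu=\sum_\lambda v(p,\lambda)\in\Lambda$.

\begin{lem}\label{lattice}
(a) If $\Lambda$ is saturated in $\Z^s$, then $V$ has a realization in
which every factor has degree $0$.

(b) If $\rank\Lambda=s$ and $V$ is indecomposable, then $V$ is realizable
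in degree $0$.
\end{lem}

\begin{proof}
Consider weightings which are direct sums over the generalized eigenspaces
and have a single weight on each eigenspace that is not private. A
subsystem $V'$ contains a generalized eigenspace private to $V_\alpha$ if
$V_\alpha$ is a factor of $V'$, and meets it in 0 otherwise. So for every
$x\in\Lambda$ there is such a weighting for which $w(V')$ is always the
sum of the $x_\alpha$ over the factors of $V'$.

(a) The degrees of the factors in $E^0$ form the vector
$d=-\sum\beta_{p,\lambda}v(p,\lambda)$. It lies in
$(\Lambda\otimes\C)\cap\Z^s=\Lambda$. Take $x=-d$.

(b) The factors are pairwise non-isomorphic. So there is a smallest
subsystem $S_\beta$ having $V_\beta$ as a factor. Write
$\alpha\preceq\beta$ if $V_\alpha$ is a factor of $S_\beta$, and let
$x\in\Lambda$ be a positive multiple of
$\sum_{\alpha\preceq\beta}(\delta_\beta-\delta_\alpha)$. Then $w(V)=0$.
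Let $I$ be the set of factors of a subsystem $0\neq V'\neq V$. The pairs
$\alpha\preceq\beta$ with $\alpha\in I$, $\beta\notin I$ contribute
negatively to $w(V')$, and all others contribute 0. If there were no such
pair, $\sum_{\beta\notin I}S_\beta$ would be a complement of $V'$. Hence
$w$ is stable.
\end{proof}

\begin{lem}\label{two}
Suppose $s=2$ and $V$ is not realizable in degree $0$. Then
$\rank\Lambda=1$, and the size of every Jordan block of every $T_p$ is
divisible by $n/\gcd(n_1,n_2)$.
\end{lem}

\begin{proof}
By proposition \ref{crit}, $V$ is not the direct sum of its factors. So it
has only one proper nonzero subsystem, $V_1$. Decompose $V_p$ into Jordan
blocks $W$. If $\dim(W\cap V_{1,p})<\frac{n_1}{n}\dim W$, the weighting
with weight 1 on $W$ and 0 otherwise is stable. So the opposite inequality
holds for all blocks. Summing over the blocks shows that it is always an
equality, and that $V_{1,p}=\bigoplus(W\cap V_{1,p})$. Both claims follow.
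\end{proof}

For $g=0$ the next lemma is contained in a result of Kostov \cite{K}.

\begin{lem}\label{double}
If $e_p\geq n-1$ for some $p$, then $V$ is realizable in degree $0$.
\end{lem}

\begin{proof}
The hypothesis passes to direct summands, so let $V$ be indecomposable. If
at most one factor lacks a private eigenvalue, then $\rank\Lambda=s$ and
lemma \ref{lattice}(b) applies. Otherwise two factors $L,L'$ of rank 1
share an eigenvalue at $p$, and all other eigenvalues of $T_p$ are simple.

There is a Deligne extension in which $L$ and $L'$ have the same degree.
This is automatic if their eigenvalues agree at all points, and otherwise
we shift one exponent. After a twist this degree is 0. Now apply
proposition \ref{crit}(a) at $p$ to each of the other factors.
\end{proof}

\section{Non-realizable representations on every curve}

Bolibruch's obstruction reads as follows (\cite{EH}, theorem 1.1).

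\begin{thm}\label{obstr}
If $V$ is reducible and each $T_p$ is a single Jordan block, then every
semistable realization of $V$ is a Deligne extension.
\end{thm}

In this situation all Deligne extensions are twists of one another by line
bundles. So $V$ is non-realizable as soon as one of them is unstable.

\begin{thm}\label{exist}
If $(n-2)\kappa\geq2$, the non-realizable representations of rank $n$
include a nonempty locally closed submanifold of codimension
$c=(n-1)(\kappa+m)+(n-2)g$.
\end{thm}

We begin with a quotient of rank $N=n-1$. Its construction is suggested by
Simpson's systems of Hodge bundles \cite{S}, but needs only Serre duality.

\begin{prop}\label{chain}
Let $N\geq2$ and $(N-1)\kappa\geq2$. There is an irreducible logarithmic
connection $(E,\nabla)$ of rank $N$ and degree $0$, each residue of which
is a single nilpotent Jordan block, with a line subbundle $L_1$ of degree
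$1$ such that $\Hom(L_1,E/L_1)=0$.
\end{prop}

\begin{proof}
Put $(d_1,\dots,d_N)=(1,0,\dots,0,-1)$. By hypothesis
$\kappa+d_{i+1}-d_i\geq0$. Choose effective divisors $R_i$ of these
degrees on $U$ and a line bundle $L_1$ of degree 1, and put
$L_{i+1}=L_i\otimes K(\Sigma)^{-1}(R_i)$. Then $\deg L_i=d_i$, and the
natural maps $L_i\to L_{i+1}\otimes K(\Sigma)$ have no zero on $\Sigma$.
Their sum is a map $\theta:G\to G\otimes K(\Sigma)$, where
$G=\bigoplus L_i$.

Let $G_k=\bigoplus_i\sHom(L_i,L_{i+k})$. Let $\partial+\bar\partial$ be a
direct sum of Chern connections on the $L_i$, with curvature $\Phi$. We
look for smooth forms
$$a_k\in\sA^{0,1}(G_{-k}(-\Sigma))\quad(k\geq1),\qquad
b_k\in\sA^{1,0}(G_{-k})\quad(k\geq0)$$
such that $\partial+\bar\partial+\theta+\sum a_k+\sum b_k$ is flat on $U$.
The component of this condition in $G_{-k}$ is
$$\bar\partial b_k+[\theta,a_{k+1}]=
\begin{cases}-\Phi,&k=0,\\
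-\partial a_k-\sum_{i=1}^k[a_i,b_{k-i}],&k\geq1.\end{cases}$$
We solve these equations in turn. At step $k$ the right side is a known
smooth form on $X$. A solution exists if its class in
$H^1(G_{-k}\otimes K)$ lies in the image of $H^1(G_{-k-1}(-\Sigma))$ under
$[\theta,\cdot]$. By Serre duality, this means that the class is
orthogonal to all $\psi\in H^0(G_k)$ with $[\theta,\psi]=0$. Such a $\psi$
is determined by its restriction to $L_1$. For $k\geq1$ it vanishes, as
$d_1>d_{1+k}$. For $k=0$ it is a scalar, and $\int_X\tr\Phi=0$ because
$\deg G=0$. So all the equations can be solved.

Let $E$ be $G$ with the holomorphic structure $\bar\partial+\sum a_k$, and
let $\nabla=\partial+\theta+\sum b_k$. This connection is holomorphic on
$U$, and $\nabla-\theta$ is smooth on $X$. So it is logarithmic, with the
same residues as $\theta$. The subbundles $L_1\oplus\dots\oplus L_i$ are
holomorphic, and the graded object of $(E,\nabla)$ is $(G,\theta)$. In
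particular $\Hom(L_1,E/L_1)=0$.

An invariant subbundle $0\neq S\neq E$ would have nilpotent residues,
hence degree 0. But $\operatorname{gr}S$ is $\theta$-invariant, so it has
full rank in $L_j\oplus\dots\oplus L_N$ for some $j\geq2$. This gives
$\deg S\leq-1$. Hence $\nabla$ is irreducible.
\end{proof}

\begin{proof}[Proof of theorem \ref{exist}]
Let $M$ be the local system of proposition \ref{chain}, with $N=n-1$. The
restriction map from $H^1(U,M^*)$ to the cohomology of $m$ small circles
around $\Sigma$ is onto, since $H^2_c(U,M^*)=H^0(U,M)^*=0$. The first
cohomology of the circle at $p$ is dual to the line of invariants of
$M_p$. Choose a class which is nonzero on each circle. It defines an
extension
$$0\to\C\to V\to M\to0$$
in which no nonzero invariant of $M_p$ lifts to an invariant of $V_p$. So
each $T_p$ is a single Jordan block. The Deligne extension of $V$ with
nilpotent residues has degree 0 and has the quotient $E/L_1$ of degree
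$-1$. By theorem \ref{obstr}, $V$ is not realizable.

We now deform $V$. Let $Y\subset\Hom(\pi,GL(N,\C))$ be the germ at $M$ of
the representations with unipotent local monodromies. It is cut out by
$mN-1$ equations, since the local determinants have product 1. The Deligne
extensions $E_y$ with nilpotent residues form a holomorphic family over
$Y$. The bundle $\sHom(L_1,E/L_1)$ has $h^0=0$ and $h^1=(N-1)g+1$. By the
deformation theory of subbundles, $L_1$ extends over a subgerm
$Y'\subset Y$ defined by $(N-1)g+1$ equations. Thus
$$\dim Y'\geq rN^2-mN-(N-1)g.$$
Consider the representations
$$\eta\otimes\begin{pmatrix}1&\xi\\0&y\end{pmatrix},\qquad
\eta\in\Hom(\pi,\C^*),\quad\xi\in\C^{rN},\quad y\in Y',$$
close to $V$, where $\xi$ is specified on free generators. Their local
monodromies are still single blocks and their Deligne extensions are
unstable, so they are not realizable. Each has a unique invariant line,
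and moving this line by conjugation gives $N$ more parameters. We obtain
an injective holomorphic family of dimension
$r+rN+N+\dim Y'\geq rn^2-c$.
\end{proof}

\section{The proof of theorem \ref{main}}

In rank 3 there is a complete criterion. For $g=0$ it is Bolibruch's
\cite{AB}.

\begin{thm}\label{three}
A local system of rank $3$ is non-realizable if and only if it has exactly
two composition factors, each $T_p$ is a single Jordan block, and the
Deligne extension of the factor of rank $2$ is unstable. All other local
systems of rank $\leq3$ are realizable in degree $0$.
\end{thm}

\begin{proof}
For $s=1$ use proposition \ref{crit}. If $s=n\leq3$, each generator of
$\Lambda$ is $\nu$, a unit vector, or $\nu$ minus a unit vector. So
$\Lambda$ is saturated, and lemma \ref{lattice}(a) gives an iterated
extension of line bundles of degree 0.

Let $n=3$ and $s=2$. By lemma \ref{two} we may assume that each $T_p$ is a
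single block. In a Deligne extension both factors then have the same
slope. It is an integer, which we make 0 by a twist. This extension is
semistable exactly when its factor of rank 2 is. Theorem \ref{obstr}
completes the proof.
\end{proof}

If $(n-2)\kappa\geq2$, theorem \ref{main} follows from theorem
\ref{exist}. Otherwise there are three cases.

\noindent
$n\leq2$: apply theorem \ref{three}.

\noindent
$\kappa\leq0$: the group $\pi$ is cyclic. The factors of an indecomposable
$V$ are isomorphic and of rank 1. So $\Lambda=\Z\nu$, and lemma
\ref{lattice}(a) applies.

\noindent
$n=3$, $\kappa=1$: if an irreducible connection of rank 2 and degree 0 has
a line subbundle $F$ of positive degree, the nonzero map
$F\to(E/F)\otimes K(\Sigma)$ forces $\kappa\geq2$. So the exceptional case
of theorem \ref{three} does not occur. \qed

\section{The proof of theorem \ref{codim}}

In this section $\kappa\geq2$, which implies $\kappa-g=g+m-2\geq1$. By
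theorem \ref{exist}, it remains to bound the non-realizable set from
above. It suffices to cover it by countably many holomorphic images of
varieties of dimension $\leq rn^2-c$.

Let $\sB$ be the stack of bundles of rank $N$ with a full flag in each
fibre over $\Sigma$. It is smooth of dimension
$$b_N=N^2(g-1)+mN(N-1)/2.$$
We equip connections with flags preserved by their residues. Consider a
condition on such connections which is constructible in algebraic
families. We say that it has {\it cost} $\geq\gamma$ if, for every fixed
choice of exponents, the connections satisfying it form a stack of
dimension $\leq2b_N+1-\gamma$. The count of endomorphisms in the next
proof follows an idea of Laumon \cite{La} and Beilinson--Drinfeld
\cite{BD}.

\begin{lem}\label{cost}
(a) Every condition has cost $\geq0$.

(b) For $N\geq2$, lying over a constructible subset of $\sB$ of
codimension $\geq\gamma$ has cost $\geq\min\{\gamma,(N-1)\kappa-1\}$.

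(c) Having degree $0$ and a non-invariant subbundle of positive degree has
cost $\geq(N-1)g+1$.
\end{lem}

\begin{proof}
Let $\sP$ be the sheaf of endomorphisms of $E$ preserving the flags. The
connections on $E$ with given exponents, if there are any, form an affine
space under $H^1(\sP)^*$, of dimension $b_N+h^0(\sP)$. So the connections
over $S\subset\sB$ have dimension at most
$$b_N+\dim\{(E,\psi):E\in S,\ \psi\in H^0(\sP)\}.$$
If $S$ has codimension $\geq\gamma$, the pairs with scalar $\psi$ have
dimension $\leq b_N+1-\gamma$.

Next consider nilpotent $\psi$. Fix the ranks $r_i$ of the graded pieces
of the filtration $\ker\psi^i$, and its position relative to the flags.
Let $\mathfrak p\subset\sP$ consist of the endomorphisms preserving this
filtration, and $\mathfrak n\subset\mathfrak p$ of those acting by zero on
the graded pieces. Deformations of these data are governed by the complex
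$[\psi,\cdot]:\mathfrak p\to\mathfrak n$. The map is generically onto, as
one sees from the Jordan form, so the second hypercohomology vanishes.
The dimension is therefore $-\chi(\mathfrak p/\mathfrak n)=\sum b_{r_i}$.

For an arbitrary non-scalar $\psi$, apply this to each generalized
eigenbundle. There are $t\geq2$ graded pieces in all and at most $t$
eigenvalues, and $\sum_{i<j}r_ir_j\geq N+t-3$. So these pairs have
dimension at most
$$t+\sum b_{r_i}=t+b_N-\kappa\sum_{i<j}r_ir_j\leq b_N+2-(N-1)\kappa.$$
This proves (a) and (b).

The bundles of degree $d$ with a subbundle of rank $k$ and degree $e$ have
codimension at least
\begin{equation}\label{bun}
k(N-k)(g-1)+Ne-kd.
\end{equation}
Hence the unstable bundles of degree 0 have codimension $\geq(N-1)g+1$ if
$g\geq1$. This also holds for $g=0$, where the trivial bundle is dense. As
$(N-1)\kappa-1\geq(N-1)g+1$ for $N\geq3$, only $N=2$ remains in (c).

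In that case the non-scalar $\psi$ with one eigenvalue contribute at most
$b_2+1-\kappa\leq b_2-g$. If $\psi$ has two eigenvalues, then
$E=L\oplus L'$ with $\deg L=-\deg L'>0$. Since $L$ is not invariant,
$L^{-1}\otimes L'\otimes K(\Sigma)$ is effective, of degree
$\leq\kappa-2$. So $(L,L')$ depends on at most $g+\kappa-2=b_2-g$
parameters. The two eigenvalues of $\psi$ are offset by the automorphisms
of $L$ and $L'$. This gives cost $\geq g+1$.
\end{proof}

Now fix $\nu$ and the collection of vectors $v(p,\lambda)$, letting the
eigenvalues themselves vary. There are finitely many such data. Put
$$D=\sum_{\alpha<\beta}n_\alpha n_\beta,\qquad
\ell=\sum_p(n-e_p)-s+\rank\Lambda.$$

\begin{lem}\label{count}
The representations with these data, such that each $V_\alpha$ has some
realization satisfying a given condition of cost $\geq\gamma_\alpha$, have
codimension $\geq\kappa D+\ell+\sum\gamma_\alpha$. Moreover
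$\ell\geq\sum_{q\neq p}(n-e_q)$ for every $p\in\Sigma$.
\end{lem}

\begin{proof}
The exponents of these realizations are congruent modulo $\Z$ to numbers
$\beta_{p,\lambda}$ with $\sum\beta_{p,\lambda}v(p,\lambda)\in\Z^s$. So
they range over countably many affine spaces of dimension
$\sum e_p-\rank\Lambda=mn-s-\ell$. For fixed exponents, the connections
for $V_\alpha$ together with a frame at the base point have dimension at
most
$$2b_{n_\alpha}+1-\gamma_\alpha+n_\alpha^2
=rn_\alpha^2-mn_\alpha+1-\gamma_\alpha.$$
Monodromy is holomorphic in families. Hence the diagonal blocks of $\rho$
depend on at most $r\sum n_\alpha^2-\ell-\sum\gamma_\alpha$ parameters.
The blocks above the diagonal add $rD$ parameters, and the invariant flag
adds $D$. Since $n^2=\sum n_\alpha^2+2D$, the first claim follows.

For fixed $p$, a linear relation among the $v(p,\lambda)$ gives a function
on the $n$ eigenvalues of $T_p$, counted with multiplicity, whose sum over
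each factor is 0. So $e_p-\rank\Lambda\leq n-s$, which is the second claim.
\end{proof}

Let $V$ be non-realizable. Then $s\geq2$. By lemma \ref{count}, we must
show that its factors satisfy conditions, taken from a countable list, of
total cost $\gamma$ with
\begin{equation}\label{goal}
\ell+\gamma\geq\tau:=c-\kappa D=(2n-2-D)\kappa+2n-2-ng.
\end{equation}
Lemmas \ref{lattice}(a) and \ref{cost}(c) give the following.

\medskip\noindent
$(*)$ If $\Lambda$ is saturated, some factor, of rank $N\geq2$, has an
unstable realization of degree 0. This has cost $\geq(N-1)g+1$.

\medskip\noindent
{\bf 1st case: $s=2$.} Let $k=\min(n_1,n_2)$. By lemma \ref{two},
$e_p\leq\gcd(n_1,n_2)\leq k$ and $\ell=\sum(n-e_p)-1$, and the two factors
have equal slopes in every Deligne extension. The lattice $\Lambda$ has
rank 1, so it is saturated as soon as it contains a primitive vector.

If $k=1$, then $(*)$ gives $\ell+\gamma\geq m(n-1)+(n-2)g=\tau$.

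If $k\geq3$, then $n\geq6$, $D\geq3(n-3)$ and $\ell\geq mn/2-1$. So
$$\ell-\tau\geq(3n/2-7)\kappa-n+1\geq2n-13.$$
Thus $\ell\geq\tau$ unless $n=6$ and all $e_p=3$. In that event
$\ell\geq\tau-1$ and $(1,1)\in\Lambda$, and $(*)$ suffices.

Let $k=2$, and let $j$ be the number of points with $e_p=2$. Then
$$\tau-\ell=3-(m-j)-(n-4)(\kappa-g).$$
If $n$ is odd, then $j=0$, $\tau-\ell\leq1$ and $\nu$ is primitive, so
$(*)$ suffices. If $n\geq6$ is even, then $\tau-\ell\leq1$, with equality
only if $j=m$. Then the primitive vector $\nu/2$ lies in $\Lambda$, and
$(*)$ suffices again. So let $n=4$.

If $j=0$, we need $\gamma\geq3-m$, and $3-m\leq g$. One factor of a Deligne
extension is unstable. By (\ref{bun}) and lemma \ref{cost}(b), this has
cost $\geq g$.

If $j\geq1$, both factors have two distinct eigenvalues at some point. By
proposition \ref{crit}(a), some Deligne extension of $V$ makes $V_1$
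semistable of degree 0. It must then make $V_2$ unstable of degree 0. The
same holds with the factors exchanged, so $\gamma\geq2(g+1)$. This suffices
unless $g=0$ and $j=m$, where we need $\gamma\geq3$.

In this last situation choose three points $p_1,p_2,p_3\in\Sigma$ and a
Deligne extension of degree 0. Form two more by raising a fixed exponent
at $p_1$ by 1 and lowering one exponent by 1 at $p_2$, respectively at
$p_3$. Each of the three has an unstable factor, so one factor is unstable
in two of them. Call these two bundles $E$ and $E'$. For suitable points
$p\neq q$, the sheaf $E'(-q)$ consists of the sections of $E$ with values
in certain eigenlines $l_p,l_q$ of the residues.

Let $F\subset E$ be the line subbundle of positive degree. If $\deg F=1$
and $F$ contains neither $l_p$ nor $l_q$, then $E'$ is an extension of
$\sO$ by $\sO$, a contradiction. So $\deg F\geq2$, or $F$ contains one of
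these lines. For $m=4$ this is impossible, because the nonzero map
$F\to(E/F)\otimes K(\Sigma)$ forces $\deg F=1$ and is then an isomorphism.
For $m\geq5$, take $l_p,l_q$ as flags. The condition has codimension
$\geq2$ in $\sB$, hence cost $\geq2$. The other factor contributes 1, as
shown above.

\medskip\noindent
{\bf 2nd case: $s\geq3$, and $\nu$ is not a permutation of $(1,1,n-2)$.}
Here $n\geq4$. Either $D\geq3n-6$, or $n\geq5$, $\nu=(1,2,n-3)$ up to
order and $D=3n-7$. In both cases $D\geq2n-2$, so
$$\tau\leq6n-6-2D-4g.$$
By lemma \ref{double}, $n-e_p\geq2$ for all $p$. Also $m\geq4-2g$. If
$D\geq3n-6$, lemma \ref{count} gives $\ell\geq2(m-1)\geq6-4g\geq\tau$.

Let $\nu=(1,2,n-3)$, so that $\tau\leq8-4g\leq2m$. If $\rank\Lambda=3$,
then $\ell\geq2m$. If $\rank\Lambda=1$, then all $e_p=1$ and
$\ell=m(n-1)-2\geq2m$. If $\rank\Lambda=2$, then $\ell\geq2m$ unless all
$e_p=n-2$, when $\ell=2m-1$. By $(*)$ it suffices to show that $\Lambda$ is
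then saturated.

As $n\geq5$, $T_p$ has a simple eigenvalue. If it belongs to $V_\alpha$,
then $\delta_\alpha\in\Lambda$ and $\Lambda/\Z\delta_\alpha\subset\Z^2$
has rank 1. We find a primitive vector in it. If $n_\alpha>1$, take the
image of $\nu$. If $n_\alpha=1$, the other $n-3\geq2$ eigenvalues of $T_p$
give positive multiples of $(2,n-3)$ with sum $(2,n-3)$, so their first
entries are 1.

\medskip\noindent
{\bf 3rd case: the factors are $L,L',M$, of ranks $1,1,N$.} By theorem
\ref{three}, $N\geq2$. We have $\tau=m+N(2-g)$.

Suppose first that $\rank\Lambda=3$. By lemma \ref{lattice}(b), $V$
decomposes, and some summand $V'$ is not realizable in degree 0. Its
factors must be $M$ and one of $L,L'$. Lemma \ref{two} for $V'$ gives
$e_p\leq2$, so $\ell\geq mN$. Also $M$ has an unstable Deligne extension of
degree 0, since otherwise $V'$ would have a semistable one.

Suppose next that $\rank\Lambda\leq2$ and that $M$ has no private
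eigenvalue. Again $e_p\leq2$. The lattice $\Lambda$ is generated by $\nu$
and at most one vector $(1,0,a)$, so it is saturated and $(*)$ applies. We
have $\ell\geq mN-1$, because $\rank\Lambda=1$ forces all $e_p=1$.

In both situations
$$\ell+\gamma\geq mN+(N-1)g=\tau+(N-1)\kappa-2+g\geq\tau.$$

Finally let $\rank\Lambda\leq2$ and let $M$ have a private eigenvalue. Then
$\Lambda$ is generated by $(1,1,0)$ and $(0,0,1)$. So it is saturated, and
$L,L'$ have the same eigenvalue at each point. Write $n-e_p=1+u_p$ and
$u=\sum u_p$. By lemma \ref{double}, $u\geq m$. As $\ell=m-1+u$, we need
$$\gamma\geq N(2-g)+1-u.$$
This follows from $(*)$ if $g\geq1$ or $u\geq2N$. So let $g=0$ and
$4\leq m\leq u<2N$. At least $N-2u_p$ eigenvalues of $T_p$ are simple, and
they belong to $M$. The total number $f$ of simple eigenvalues thus
satisfies
$$f\geq4N-2u\geq2N+1-u.$$
Since also $(N-1)\kappa-1\geq2N-3\geq2N+1-u$, lemma \ref{cost}(b) reduces
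us to finding a condition on $M$ of codimension $\geq f$ in $\sB$.

Take the weighting from the proof of lemma \ref{lattice}(a), and vary the
weights of the $f$ simple eigenvalues, keeping their sum fixed. All three
factors keep degree 0, so the induced realization $E$ of $M$ is never
trivial. Choose the weights so that $h=h^0(E(-1))=h^1(E(-1))>0$ is minimal.
Let $E_i^-\subset E\subset E_i^+$ be obtained by lowering or raising the
$i$-th weight by 1.

Suppose $H^0(E_k^+(-1))=H^0(E(-1))$ for some $k$. For $i\neq k$, raise the
$k$-th weight and lower the $i$-th to get $E'\subset E_k^+$. As
$E'\cap E=E_i^-$, we have $H^0(E'(-1))=H^0(E_i^-(-1))$. By minimality this
is all of $H^0(E(-1))$. So $E''=\bigcap_{i\neq k}E_i^-$ has degree $1-f$
and $H^0(E''(-1))\neq0$. If there is no such $k$, then $h^1(E_i^+(-1))=h$
for all $i$. By Serre duality, the same conclusion then holds for
$E''=\bigcap_{i\neq1}(E_i^+)^*\subset E^*$.

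The subspaces of the fibres which define $E''$ are invariant under the
residues, so we may include them in the flags. Then $E\mapsto E''$ is an
isomorphism between two components of $\sB$. The pairs consisting of a
flagged $E''$ and a nonzero section of $E''(-1)$ form a stack of dimension
$b_N+\chi(E''(-1))=b_N+1-f$, since the map $\sP\to E''(-1)$ in their
deformation complex is generically onto. The nonempty fibres over $\sB$
have dimension $\geq1$. So the image has codimension $\geq f$.

This proves (\ref{goal}) in all cases, and with it theorem \ref{codim}.
\qed

\section{Varying the complex structure}

We prove theorem \ref{teich}. By theorem \ref{main} we may assume
$\kappa\geq1$, so that $n\leq3$, or $n=4$ and $g\geq1$. A local system with
fixed exponents and weighting gives a holomorphic family of realizations
over the Teichm\"uller space, its isomonodromic deformation.

The method of the next lemma is that of Biswas--Heu--Hurtubise \cite{BHH}
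and Landesman--Litt \cite{LL}. The rank 2 case is due to Heu \cite{H}, and
\cite{LL} covers rank 3 when $g\geq2$.

\begin{lem}\label{iso}
Let $(E,\nabla)$ be irreducible. Suppose that it has rank $2$ and degree
$0$, or that $g\geq1$ and it has rank $2$, or that $g\geq1$ and it has rank
$3$ and degree $0$. Then its isomonodromic deformation is semistable over a
dense open subset of the Teichm\"uller space.
\end{lem}

\begin{proof}
Semistability is open. If it is not dense, there is an open set over which
the bundles are unstable and their Harder--Narasimhan filtrations vary
holomorphically. At a point of this set let $F$ be the first step, let
$Q=E/F$, and let $\theta:F\to Q\otimes K(\Sigma)$ be the nonzero map
induced by $\nabla$.

Along a tangent vector $v=(v_{ij})\in H^1(K(\Sigma)^{-1})$, the bundle is
reglued by $1+\varepsilon\nabla_{v_{ij}}$. So the obstruction to extending
$F$ is $\theta(v)\in H^1(\sHom(F,Q))$, and it vanishes for all $v$. By
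Serre duality, $\tr(\varphi\theta)=0$ for every section $\varphi$ of
$H=\sHom(Q,F)\otimes K$. We get a contradiction by showing that $H$ is
generically generated by its sections.

In rank 2, $H$ is a line bundle with $h^0(H)=g-1+\deg F-\deg Q>0$. In rank
3, if the filtration has two graded pieces, $H$ is semistable of slope
$\geq2g-2+\frac32$, hence globally generated. If it has three, $H$ is an
extension of two line bundles of degree $>2g-2$. Each has $h^1=0$ and
$h^0\geq g\geq1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{teich}]
We show in addition that degree 0 can be attained when $n\leq3$. This
allows us to assume that $V$ is indecomposable. By lemma \ref{lattice}(b)
we may also assume $\rank\Lambda<s$, so $s\geq2$.

If $\nu=(2,2)$, the factors of a Deligne extension have equal slopes, and
lemma \ref{iso} applies to both. Otherwise some factor has rank 1. By
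lemmas \ref{lattice}(a) and \ref{iso}, it then suffices to show that
$\Lambda$ is saturated.

Number the factors so that $n_s=1$, and write $\Z^s=\Z\nu\oplus\Z^{s-1}$
and $\Lambda=\Z\nu\oplus\Lambda'$. The lattice $\Lambda'$ has rank
$\leq s-2$. It is generated by those vectors $v$ or $\nu-v$ whose last
entry is 0, where $v$ runs through the generators of $\Lambda$.

If $s=2$, then $\Lambda'=0$. If all $n_\alpha=1$, then $\Lambda'$ has rank
$\leq2$ and its generators have entries 0 and 1. Their minors of size
$\leq2$ are $0$ or $\pm1$, so $\Lambda'$ is saturated. If $\nu=(2,1,1)$,
then $\Lambda'$ has rank $\leq1$, with generators $(a,b)$ where
$0\leq a\leq2$ and $0\leq b\leq1$. The only nonzero one that is not
primitive is $(2,0)$. If it occurs, the factor of rank 2 has a private
eigenvalue, so $(1,0)\in\Lambda'$.
\end{proof}

\begin{thebibliography}{BHH}
\bibitem[AB]{AB} Anosov, D.V.; Bolibruch, A.A.: The Riemann--Hilbert
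problem. Aspects of Mathematics E22, Vieweg, 1994.
\bibitem[BD]{BD} Beilinson, A.; Drinfeld, V.: Quantization of Hitchin's
integrable system and Hecke eigensheaves. Preprint.
\bibitem[BHH]{BHH} Biswas, I.; Heu, V.; Hurtubise, J.: Isomonodromic
deformations of logarithmic connections and stability. Math. Ann.
{\bf 366} (2016); arXiv:1505.05327.
\bibitem[Bo]{Bo} Bolibruch, A.A.: The Riemann--Hilbert problem on a compact
Riemannian surface. Tr. Mat. Inst. Steklova {\bf 238} (2002), 55--69.
\bibitem[Dek]{Dek} Dekkers, W.: The matrix of a connection having regular
singularities on a vector bundle of rank 2 on $\mathbb P^1(\C)$. Lecture
Notes in Math. {\bf 712} (1979), 33--43.
\bibitem[EH]{EH} Esnault, H.; Hertling, C.: Semistable bundles on curves
and reducible representations of the fundamental group. Internat. J. Math.
{\bf 12} (2001); arXiv:math/0101194.
\bibitem[EV]{EV} Esnault, H.; Viehweg, E.: Semistable bundles on curves and
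irreducible representations of the fundamental group. Contemp. Math.
{\bf 241} (1999), 129--138.
\bibitem[GS]{GS} Gantz, C.; Steer, B.: Gauge fixing for logarithmic
connections over curves and the Riemann--Hilbert problem.
arXiv:alg-geom/9504016.
\bibitem[GP]{GP} Gontsov, R.R.; Poberezhnyi, V.A.: Various versions of the
Riemann--Hilbert problem for linear differential equations. Russian Math.
Surveys {\bf 63} (2008), 603--639.
\bibitem[H]{H} Heu, V.: Stability of rank 2 vector bundles along
isomonodromic deformations. Math. Ann. {\bf 344} (2009).
\bibitem[K]{K} Kostov, V.P.: Monodromy groups of regular systems on the
Riemann sphere. In: Differential equations and quantum groups, IRMA Lect.
Math. Theor. Phys., Eur. Math. Soc., 2007.
\bibitem[LL]{LL} Landesman, A.; Litt, D.: Geometric local systems on very
general curves and isomonodromy. J. Amer. Math. Soc. {\bf 37} (2024);
arXiv:2202.00039.
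\bibitem[La]{La} Laumon, G.: Un analogue global du c\^one nilpotent. Duke
Math. J. {\bf 57} (1988).
\bibitem[S]{S} Simpson, C.: Harmonic bundles on noncompact curves. J. Amer.
Math. Soc. {\bf 3} (1990).
\bibitem[VD]{VD} Vyugin, I.V.; Dudnikova, L.A.: Stable vector bundles and
the Riemann--Hilbert problem on a Riemann surface. Mat. Sb. {\bf 215}:2
(2024), 3--20.
\end{thebibliography}
\end{document}
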